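\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A Radon theorem for Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we prove that any $m$ Hermitian matrices of size $m+2$ compress to scalars on a common subspace of dimension two, and that the size $m+2$ cannot be lowered. Equivalently, every operator system of dimension less than $n$ in $M_n(\CC)$ has a quantum $2$-anticlique, which gives the exact threshold for protecting one qubit against arbitrary noise. The proof rests on a theorem of Lefschetz type for the space of tuples of lines which are orthogonal with respect to all the matrices. For subspaces of dimension $k\geq 3$ we do not obtain the exact threshold, but we bound it by $\lfloor 5m/2\rfloor+3$ when $k=3$ and by $k(m+1)-\lfloor\sqrt m\rfloor$ in general.
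\end{abstract}

\maketitle

\section*{Introduction}
Subspaces on which several Hermitian matrices compress to scalars became central in 1997 (see \cite{kl}), when Knill and Laflamme characterized quantum error correcting codes in these terms. Let $\nu(m,k)$ be the least $n$ such that any $m$ Hermitian matrices of size $n$ admit such a subspace of dimension $k$. If we only allow commuting matrices, the answer is $(k-1)(m+1)+1$, by the theorem of Radon when $k=2$ and by that of Tverberg (see \cite{tv}) in general. The problem is to know what happens for matrices that do not commute.

In 2000 (see \cite{klv}), Knill, Laflamme and Viola proved that $\nu(m,k)$ is finite, by first making the matrices diagonal on a subspace and then applying Tverberg's theorem. The first step costs a factor $m+1$, and the resulting bound, in the form given in 2011 (see \cite{lp}) by Li and Poon, is
$$
\nu(m,k)\leq (k-1)(m+1)^2 .
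$$
This is the best general bound that we know of. For few matrices, the theory of higher rank numerical ranges started by Choi, Kribs and \.Zyczkowski (see \cite{ckz}) gives $\nu(1,k)=2k-1$, and in 2009 (see \cite{lps}) Li, Poon and Sze proved that $\nu(2,k)=3k-2$. Finally, in 2019 (see \cite{we}), Weaver studied the same question as one half of the quantum Tur\'an problem: which is the largest dimension that forces an operator system in $M_n(\CC)$ to have a \emph{quantum $k$-anticlique}? Already for $k=2$, the case of one qubit, the results above only place the answer between about $\sqrt n$ and $n-1$.

In this paper we solve the problem for $k=2$ and any number of matrices. Our main result is the equality
$$
\nu(m,2)=m+2,
$$
so that the bound of Radon's theorem holds with no commutativity assumption, and the answer to Weaver's question for $k=2$ is $n-1$. For $k\geq 3$ we fall short of the exact value, and we prove upper bounds which differ from the lower bound $(k-1)(m+1)+1$ by less than $m$.

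In Section \ref{sec-range} we will recall the definitions and the example that gives the lower bound (see Proposition \ref{prop-lower}).

In Section \ref{sec-orth} we will study the space of orthogonal $k$-tuples (see Definition \ref{def-orth}). For $k=2$ it becomes a linear section of a Segre variety once we conjugate one of the factors, and this will allow us to control its cohomology in low degree (see Theorem \ref{thm-lef}). We will deduce a coincidence theorem (see Theorem \ref{thm-coinc}) by the equivariant method used for the topological Tverberg theorem (see \cite{bss}).

In Section \ref{sec-var} we will treat arbitrary $k$ with a minimization argument (see Theorem \ref{thm-var}), in the spirit of Roudneff's proof of Tverberg's theorem (see \cite{ro}).

Finally, in Section \ref{sec-main}, we will prove the main result (see Theorem \ref{thm-main}) and translate it for operator systems and quantum channels.

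\section{Joint higher rank numerical ranges}\label{sec-range}
We start by fixing the notation. Let $m\geq1$ and $k\geq 2$ be integers and let $A=(A_1,\ldots,A_m)$ be a tuple of complex Hermitian matrices of size $n$. We always put $A_0=I_n$. We write $V^*$ for the conjugate transpose of a matrix $V$, and $\|V\|^2=\tr(V^*V)$.

\begin{Definition}[\cite{lp}]
The joint rank $k$ numerical range $\Lambda_k(A)$ is the set of points $\lambda\in\RR^m$ for which there is a matrix $V\in\CC^{n\times k}$ with
$$
V^*V=I_k \quad\mbox{and}\quad V^*A_jV=\lambda_jI_k \quad\mbox{for } j=1,\ldots,m .
$$
We denote by $\nu(m,k)$ the least $n$ such that $\Lambda_k(A)\neq\emptyset$ for every $m$-tuple $A$ of size $n$.
\end{Definition}

If $E\subset\CC^n$ is a subspace, we can restrict the Hermitian forms $A_j$ to $E$ and write them in an orthonormal basis. We get a tuple $A|_E$ of size $\dim E$, called the \emph{compression} of $A$, and $\Lambda_k(A|_E)\subset\Lambda_k(A)$. In particular $\Lambda_k(A)\neq\emptyset$ for every tuple of size at least $\nu(m,k)$.

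Let $\PP(E)$ be the space of lines of $E$ and let $P=\PP(\CC^n)$. We consider the continuous map
$$
\varphi_A:P\longrightarrow\RR^m,\qquad [x]\longmapsto\left(\frac{x^*A_1x}{x^*x},\ldots,\frac{x^*A_mx}{x^*x}\right),
$$
and we say that $[x],[y]\in P$ are \emph{$A$-orthogonal} if $x^*A_jy=0$ for $j=0,\ldots,m$. This relation is symmetric because the matrices are Hermitian. The next lemma gives the two forms of the problem that we will use.

\begin{Lemma}\label{lem-equiv}
The following are equivalent:
\begin{description}
\item[(i)] $\Lambda_k(A)\neq\emptyset$;
\item[(ii)] there are $k$ pairwise $A$-orthogonal points of $P$ with the same image under $\varphi_A$;
\item[(iii)] there is a nonzero $V\in\CC^{n\times k}$ such that $V^*A_jV$ is a scalar matrix for $j=0,\ldots,m$.
\end{description}
\end{Lemma}
\begin{proof}
If $V$ has columns $x_1,\ldots,x_k$, the entries of $V^*A_jV$ are the numbers $x_a^*A_jx_b$. Taking unit representatives for the points, we see that (i) and (ii) are equivalent. Clearly (i) implies (iii). If (iii) holds, then $V^*V=cI_k$ with $c>0$, and $V/\sqrt c$ gives (i).
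\end{proof}

The lower bound comes from the standard example for Tverberg's theorem, which we include for completeness.

\begin{Proposition}\label{prop-lower}
We have $\nu(m,k)\geq (k-1)(m+1)+1$.
\end{Proposition}
\begin{proof}
Let $n=(k-1)(m+1)$ and split $\CC^n$ into $m+1$ orthogonal subspaces of dimension $k-1$, with orthogonal projections $\Pi_1,\ldots,\Pi_{m+1}$. Take $A=(\Pi_1,\ldots,\Pi_m)$ and suppose that $V$ gives a point of $\Lambda_k(A)$. Since $\sum_j\Pi_j=I_n$, all the $m+1$ matrices $V^*\Pi_jV$ are scalar. They have rank less than $k$, hence they are zero. This is impossible, because their sum is $I_k$.
\end{proof}

\section{The space of orthogonal tuples}\label{sec-orth}
Condition (ii) of Lemma \ref{lem-equiv} has two parts, the orthogonality and the coincidence of the values of $\varphi_A$. In this section we study the set defined by the first part, and we show that its topology forces the second one.

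\begin{Definition}\label{def-orth}
The space of orthogonal $k$-tuples of $A$ is the subset $O_k(A)$ of the product $P^k=P\times\cdots\times P$ formed by the $k$-tuples of pairwise $A$-orthogonal points.
\end{Definition}

It is a compact semialgebraic set, invariant under permutations of the factors. We make no genericity assumption on $A$, so it may be singular. Cohomology will be taken with coefficients in a fixed field $\FF$. For a pair $Z\subset X$ of compact semialgebraic sets we have $H^i(X,Z)=H^i_c(X\setminus Z)$, where $H_c$ denotes cohomology with compact support. Our goal is the following result.

\begin{Theorem}\label{thm-lef}
Suppose that $e=n-(k-2)(m+1)$ is positive. Then
$$
H^i(P^k,O_k(A))=0\quad\mbox{for every } i<2e-2-m .
$$
\end{Theorem}

\subsection{Two topological lemmas}
We will need two well known facts. The first one is the usual route to the Lefschetz theorem for sets defined by few equations.

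\begin{Lemma}\label{lem-affine}
Let $U$ be a smooth complex quasi-projective variety of pure dimension $N$ which is the union of $m+1$ affine open subsets. Then $H^i_c(U)=0$ for $i<N-m$.
\end{Lemma}
\begin{proof}
By the theorem of Andreotti and Frankel (see \cite{af}), a smooth affine variety of dimension $N$ has no cohomology in degree greater than $N$. This applies to all the intersections of the given open subsets, which are again affine. The Mayer--Vietoris sequence and induction on the number of open subsets give $H^i(U)=0$ for $i>N+m$. We conclude by Poincar\'e duality on $U$, which is an oriented manifold of real dimension $2N$.
\end{proof}

\begin{Lemma}\label{lem-fibre}
Let $p:U\to B$ be a continuous map of locally compact semialgebraic sets. If $H^i_c(p^{-1}(b))=0$ for all $b\in B$ and all $i<c$, then $H^i_c(U)=0$ for all $i<c$.
\end{Lemma}
\begin{proof}
The stalk of $R^ip_!\FF$ at $b$ is $H^i_c(p^{-1}(b))$, and there is a spectral sequence $H^a_c(B,R^ip_!\FF)\Rightarrow H^{a+i}_c(U)$ (see \cite[Chapter II]{ks}). By hypothesis its terms with $i<c$ are zero.
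\end{proof}

Notice that in the last lemma the map need not be a fibration.

\begin{proof}[Proof of Theorem \ref{thm-lef}]
We use induction on $k$, for tuples of all sizes at once.

Let $k=2$, so that $e=n$. The homeomorphism $([x],[y])\mapsto([\bar x],[y])$ of $P\times P$ takes the complement of $O_2(A)$ to
$$
U=\bigcup_{j=0}^m U_j,\qquad U_j=\left\{([u],[y])\in P\times P \;|\; u^{t}A_jy\neq0\right\}.
$$
Each $U_j$ is either empty or the complement of a hyperplane section of the Segre variety $P\times P$, hence it is affine. Lemma \ref{lem-affine} with $N=2n-2$ gives the statement.

Let now $k\geq3$ and put $c=2e-2-m$. Consider the closed sets
$$
O_k(A)\subset Z\subset P^k,
$$
where $Z$ consists of the tuples whose last point is $A$-orthogonal to all the others. We project to the last factor. For $[x]\in P$, let
$$
E_x=\langle A_0x,\ldots,A_mx\rangle^{\perp},\qquad\mbox{so that}\quad \dim E_x\geq n-(m+1)\geq e .
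$$

The fibre of $P^k\setminus Z$ over $[x]$ is $P^{k-1}\setminus\PP(E_x)^{k-1}$. A flag through $E_x$ gives a cell decomposition of $P^{k-1}$ in which $\PP(E_x)^{k-1}$ is a subcomplex and every other cell has real dimension at least $2\dim E_x>c$. Hence this fibre has no cohomology with compact support in degree less than $c$.

The fibre of $Z\setminus O_k(A)$ over $[x]$ is $\PP(E_x)^{k-1}\setminus O_{k-1}(A|_{E_x})$. Since $\dim E_x-(k-3)(m+1)\geq e$, the induction hypothesis gives the same vanishing for this fibre.

By Lemma \ref{lem-fibre}, for $i<c$ the two outer terms of the exact sequence
$$
H^i_c(P^k\setminus Z)\longrightarrow H^i_c(P^k\setminus O_k(A))\longrightarrow H^i_c(Z\setminus O_k(A))
$$
are zero, and so is the middle one.
\end{proof}

\subsection{The coincidence theorem}
We now use the symmetry of $O_k(A)$. The argument is that of the cohomological index of Fadell and Husseini (see \cite{fh}). For $k=2$, the exchange of the two points becomes an antiholomorphic involution of the Segre variety; Lefschetz theorems in equivariant cohomology are a known tool for such involutions (see for instance \cite{bw}).

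\begin{Theorem}\label{thm-coinc}
Let $k$ be a prime number and let $\varphi:P\to\RR^d$ be any continuous map, with $d\geq1$. If
$$
(k-1)d<2\big(n-(k-2)(m+1)\big)-2-m,
$$
then there are $k$ pairwise $A$-orthogonal points of $P$ with the same image under $\varphi$.
\end{Theorem}
\begin{proof}
Let $G=\ZZ/k$ act on $P^k$ by cyclic permutations, take $\FF=\FF_k$ and put $q=(k-1)d$. We write $H_G$ for Borel equivariant cohomology. Recall that $H^q_G(\mathrm{pt})=H^q(BG)\neq0$, and consider the maps
\begin{equation}\label{eq-borel}
H^q_G(\mathrm{pt})\longrightarrow H^q_G(P^k)\longrightarrow H^q_G(O_k(A)).
\end{equation}
The first one is injective, because $G$ has fixed points in $P^k$. By Theorem \ref{thm-lef} we have $H^i(P^k,O_k(A))=0$ for all $i\leq q$, so the spectral sequence
$$
H^a\big(G,H^i(P^k,O_k(A))\big)\Rightarrow H^{a+i}_G(P^k,O_k(A))
$$
gives $H^q_G(P^k,O_k(A))=0$. Hence the second map is injective too, and the composition (\ref{eq-borel}) is not zero.

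Suppose that the statement is false. Let $L\subset(\RR^d)^k$ be the subspace of $k$-tuples with sum zero, which has dimension $q$, and let $S(L)$ be its unit sphere. Subtracting from the vectors $\varphi([x_1]),\ldots,\varphi([x_k])$ their average, we get an equivariant map $O_k(A)\to L$ with no zeros, and therefore an equivariant map $O_k(A)\to S(L)$. So (\ref{eq-borel}) factors through $H^q_G(S(L))$. Since $k$ is prime and $L$ has no nonzero fixed vector, $G$ acts freely on $S(L)$. Thus $H^q_G(S(L))=H^q(S(L)/G)$, which vanishes because $S(L)/G$ is a manifold of dimension $q-1$. This is a contradiction.
\end{proof}

\section{A bound for arbitrary rank}\label{sec-var}
Theorem \ref{thm-coinc} is efficient only for $k=2$ and $k=3$. In this section we work instead with condition (iii) of Lemma \ref{lem-equiv}, in order to prove the following.

\begin{Theorem}\label{thm-var}
Let $s\geq1$ be an integer and let $\rho=\min(k,s)$. If $\rho(2s-\rho)\leq m$, then
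$$
\nu(m,k)\leq k(m+1)-s .
$$
\end{Theorem}

Let us first describe what happens at a matrix $V$ which is as close as possible to being a solution.

\begin{Lemma}\label{lem-min}
Suppose that $\Lambda_k(A)=\emptyset$. Then there are $V\in\CC^{n\times k}$ and Hermitian matrices $Y_0,\ldots,Y_m$ of size $k$ such that
\begin{description}
\item[(i)] $\tr Y_0<0$ and $\tr Y_j=0$ for $j=1,\ldots,m$;
\item[(ii)] $\sum_{j=0}^m A_jVY_j=0$;
\item[(iii)] if $W\in\CC^{n\times k}$ and $V^*A_jW$ is skew-Hermitian for $j=0,\ldots,m$, then
$$
Q(W):=\sum_{j=0}^m\tr(W^*A_jWY_j)\geq0 .
$$
\end{description}
\end{Lemma}
\begin{proof}
Let $F_j(V)$ be the traceless part of $V^*A_jV$ and, for $V\neq0$, let
$$
f(V)=\frac{1}{\|V\|^4}\sum_{j=0}^m\|F_j(V)\|^2 .
$$
This function is invariant under scaling, so it attains its minimum $\mu$ at some $V$ with $\|V\|=1$. By Lemma \ref{lem-equiv} we have $\mu>0$. We put
$$
Y_0=F_0(V)-\mu I_k,\qquad Y_j=F_j(V)\quad\mbox{for } j=1,\ldots,m,
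$$
so that (i) holds. Since the $F_j(V)$ are traceless, the derivative of $f$ at $V$ in the direction of any $W$ is
$$
4\operatorname{Re}\sum_{j=0}^m\tr\big(W^*A_jVF_j(V)\big)-4\mu\operatorname{Re}\tr(W^*V)
=4\operatorname{Re}\tr\Big(W^*\sum_{j=0}^mA_jVY_j\Big).
$$
It must vanish for all $W$, which gives (ii).

If $W$ is as in (iii), then $V^*A_jW+W^*A_jV=0$ for all $j$. For $t\in\RR$ we get $F_j(V+tW)=F_j(V)+t^2F_j(W)$ and, using $j=0$, also $\|V+tW\|^2=1+t^2\|W\|^2$. Therefore
$$
f(V+tW)=\mu+2t^2Q(W)+O(t^4),
$$
and (iii) follows from the minimality of $\mu$.
\end{proof}

We will contradict (iii) by producing several admissible matrices $W$ for which the sum of the values of $Q$ is negative.

\begin{proof}[Proof of Theorem \ref{thm-var}]
Observe that $s\leq\rho(2s-\rho)\leq m$, so $n=k(m+1)-s$ is positive. Suppose that $A$ has size $n$ and $\Lambda_k(A)=\emptyset$, and take $V,Y_0,\ldots,Y_m$ as in Lemma \ref{lem-min}. Consider the linear map
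$$
\Gamma:(\CC^k)^{m+1}\longrightarrow\CC^n,\qquad (z_0,\ldots,z_m)\longmapsto\sum_{j=0}^mA_jVz_j ,
$$
whose adjoint is $\Gamma^*(u)=(V^*A_0u,\ldots,V^*A_mu)$. We distinguish two cases.

\medskip
\noindent\textbf{Case $\Gamma$ not surjective.}
There is a vector $u\neq0$ with $V^*A_ju=0$ for all $j$. Let $e_1,\ldots,e_k$ be the standard basis of $\CC^k$. The matrices $ue_a^*$ satisfy the hypothesis of Lemma \ref{lem-min} (iii), but
$$
\sum_{a=1}^kQ(ue_a^*)=\sum_{j=0}^m(u^*A_ju)\tr Y_j=\|u\|^2\tr Y_0<0,
$$
which is a contradiction.

\medskip
\noindent\textbf{Case $\Gamma$ surjective.}
Now $K=\ker\Gamma$ has dimension $s$. Let $R=\sum_j\im Y_j\subset\CC^k$, let $r=\dim R$ and let $\Pi$ be the orthogonal projection onto $R$. We have $r\geq1$, because $Y_0\neq0$. Since the $Y_j$ are Hermitian, $Y_j=\Pi Y_j\Pi$ and $R^\perp=\bigcap_j\ker Y_j$. Hence
$$
K_0=\{(Y_0z,\ldots,Y_mz)\;|\;z\in\CC^k\}
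$$
has dimension $r$, and it is contained in $K$ by Lemma \ref{lem-min} (ii). In particular $r\leq\rho$.

We claim that there is a nonzero \emph{real} vector $\xi=(\xi_0,\ldots,\xi_m)$ such that
\begin{equation}\label{eq-xi}
\Pi\Big(\sum_{j=0}^m\xi_jz_j\Big)=0\quad\mbox{for every }(z_0,\ldots,z_m)\in K .
\end{equation}
For the elements of $K_0$, this says that the Hermitian operator $\sum_j\xi_jY_j$ on $R$ is zero, which amounts to $r^2$ real linear equations. A basis of a complement of $K_0$ in $K$ adds $2r(s-r)$ real linear equations. As $r\leq\rho\leq s$, the total is
$$
r(2s-r)\leq\rho(2s-\rho)\leq m .
$$
There are $m+1$ unknowns, so the claim is proved.

By (\ref{eq-xi}), for every $v\in\CC^k$ the vector $(\xi_0\Pi v,\ldots,\xi_m\Pi v)$ lies in $K^\perp=\im\Gamma^*$. Hence there is a matrix $T\in\CC^{n\times k}$ with
$$
V^*A_jT=\xi_j\Pi\quad\mbox{for } j=0,\ldots,m,
$$
and $T\Pi\neq0$ because $\xi\neq0$. Let $\Xi_1,\ldots,\Xi_{r^2}$ be an orthonormal basis of the real space of Hermitian matrices $\Xi$ with $\Xi=\Pi\Xi\Pi$, and put $W_\alpha=iT\Xi_\alpha$. Then $V^*A_jW_\alpha=i\xi_j\Xi_\alpha$ is skew-Hermitian, so $Q(W_\alpha)\geq0$ for every $\alpha$.

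On the other hand, the $\Xi_\alpha$ also form an orthonormal basis of the complex space of endomorphisms of $R$. The sum $\sum_\alpha\Xi_\alpha Y_j\Xi_\alpha^*$ does not depend on the choice of such a basis, and computing it with matrix units we find that it equals $(\tr Y_j)\Pi$. Therefore
$$
\sum_\alpha Q(W_\alpha)=\sum_{j=0}^m\tr\Big(T^*A_jT\sum_\alpha\Xi_\alpha Y_j\Xi_\alpha\Big)
=\sum_{j=0}^m\tr(T^*A_jT\Pi)\tr Y_j=\|T\Pi\|^2\tr Y_0<0 .
$$
This contradiction completes the proof.
\end{proof}

\section{The main result}\label{sec-main}
We can now put together the results of the previous sections.

\begin{Theorem}\label{thm-main}
For every $m\geq1$ we have
\begin{description}
\item[(i)] $\nu(m,2)=m+2$;
\item[(ii)] $2m+3\leq\nu(m,3)\leq\lfloor 5m/2\rfloor+3$;
\item[(iii)] $k(m+1)-m\leq\nu(m,k)\leq k(m+1)-\lfloor\sqrt m\rfloor$ for every $k\geq2$;
\item[(iv)] $\nu(m,k)\leq k(m+1)-\left\lfloor\frac{m+k^2}{2k}\right\rfloor$ whenever $k^2\leq m$.
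\end{description}
\end{Theorem}
\begin{proof}
All the lower bounds are given by Proposition \ref{prop-lower}.

For (i) and (ii) we apply Theorem \ref{thm-coinc} to the map $\varphi_A$, so that $d=m$. When $k=2$ its hypothesis reads $m<2n-2-m$, that is, $n\geq m+2$. When $k=3$ it reads $2m<2n-3m-4$, that is, $n\geq\lfloor5m/2\rfloor+3$. In both cases Lemma \ref{lem-equiv} gives $\Lambda_k(A)\neq\emptyset$.

For (iii) we apply Theorem \ref{thm-var} with $s=\lfloor\sqrt m\rfloor$, since $\rho(2s-\rho)\leq s^2\leq m$. For (iv) we take $s=\lfloor(m+k^2)/2k\rfloor$. Then $s\geq k$, hence $\rho=k$ and $k(2s-k)\leq m$.
\end{proof}

Recall that an \emph{operator system} is a subspace $\Sy\subset M_n(\CC)$ which contains $I_n$ and is closed under conjugate transposition. A \emph{quantum $k$-anticlique} of $\Sy$ is an orthogonal projection $\Pi$ of rank $k$ such that $\Pi\Sy\Pi=\CC\Pi$ (see \cite{we}).

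\begin{Corollary}\label{cor-turan}
Every operator system $\Sy\subset M_n(\CC)$ with $\dim\Sy\leq n-1$ has a quantum $2$-anticlique. The operator system of diagonal matrices, of dimension $n$, has none.
\end{Corollary}
\begin{proof}
The space $\Sy$ has a basis $I_n,A_1,\ldots,A_m$ of Hermitian matrices, with $n\geq m+2$. If $m=0$ any projection of rank two works. Otherwise Theorem \ref{thm-main} (i) gives a point of $\Lambda_2(A)$, with its matrix $V$, and we take $\Pi=VV^*$. The second statement is the example of Proposition \ref{prop-lower} for $k=2$.
\end{proof}

\begin{Corollary}
A quantum channel with input space $\CC^n$ and with $t$ Kraus operators, where $t^2<n$, has an exactly correctable subspace of dimension two.
\end{Corollary}
\begin{proof}
If $E_1,\ldots,E_t$ are the Kraus operators, the products $E_a^*E_b$ span an operator system of dimension at most $t^2$. By the criterion of Knill and Laflamme (see \cite{kl}), a subspace is exactly correctable if and only if its orthogonal projection is a quantum anticlique of this system. We conclude by Corollary \ref{cor-turan}.
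\end{proof}

\begin{Remark}
We do not know whether $\nu(m,k)=(k-1)(m+1)+1$ for all $m$ and all $k\geq3$. The case $k=2$ is special for our method, because one conjugation makes all the equations of $O_2(A)$ holomorphic. For three or more points no choice of conjugations does this for all the pairs at once, and this is why Theorem \ref{thm-lef} is proved fibre by fibre.
\end{Remark}

\end{document}
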